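\documentclass[a4paper, 11pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{prob}[thm]{Problem}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\eps}{\varepsilon}
\newcommand{\len}[1]{\|#1\|}
\newcommand{\cell}[2]{\langle #1,#2\rangle}

\begin{document}
\title{A proof of a conjecture on cyclic solutions to the Hamilton--Waterloo problem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
\noindent
Let $\ell,m\geq3$ be odd, and let $x,y$ be positive integers with $\ell x+my=(\ell m-1)/2$. We show that $K_{\ell m}$ has a cyclic two-factorization with $\ell x$ factors of type $\ell^m$ and $my$ factors of type $m^\ell$. The case $m\equiv1\pmod\ell$ settles a conjecture that Merola and Traetta proved for $\ell\equiv1\pmod4$ and $m\geq\ell^2-\ell+1$.
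\end{abstract}

\section{Introduction}

For odd $v$, a \emph{$2$-factorization} of the complete graph $K_v$ is a decomposition into spanning $2$-regular subgraphs, called \emph{$2$-factors}. A $2$-factor made of $m$ cycles of length $\ell$ has \emph{type} $[\ell^m]$. The Hamilton--Waterloo problem HWP$(v;\pi,\pi';r,r')$, where $r+r'=(v-1)/2$, asks for a $2$-factorization with $r$ factors of type $\pi$ and $r'$ factors of type $\pi'$; see \cite{Survey} for a survey. A solution is \emph{cyclic} if its vertex set is $\Z_v$ and the translations of $\Z_v$ permute its factors.

We are concerned with $v=\ell m$ and the types $[\ell^m]$ and $[m^\ell]$. If no symmetry is required, most of these instances were solved by Burgess, Danziger and Traetta \cite{BDT}, and all those of sufficiently large order by Glock, Joos, Kim, K\"uhn and Osthus \cite{GJKKO}. Far less is known about cyclic solutions, whose study has centred on the following question.

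\begin{prob}[\cite{MeTr}]\label{prob}
For odd $\ell\geq3$, $n\geq1$ and $m=2\ell n+1$, does HWP$(\ell m;[\ell^m],[m^\ell];\ell n,(\ell-1)m/2)$ have a cyclic solution?
\end{prob}

The answer has been conjectured to be always positive. This was proved for $\ell=3$ by Buratti and Rinaldi \cite{BuRi}, for $\ell=5$ by Buratti and Danziger \cite{BuDa}, and for $\ell\equiv1\pmod4$ with $n\geq(\ell-1)/2$ by Merola and Traetta \cite{MeTr}. To our knowledge the other cases have remained open.

We prove the conjecture, and we also remove the restriction $m\equiv1\pmod{2\ell}$.

\begin{thm}\label{mainth}
Let $\ell,m\geq3$ be odd and let $x,y$ be positive integers with
\begin{equation}\label{count}
\ell x+my=(\ell m-1)/2.
\end{equation}
Then HWP$(\ell m;[\ell^m],[m^\ell];\ell x,my)$ has a cyclic solution. In particular, Problem \ref{prob} has a positive answer for every odd $\ell\geq3$ and every $n\geq1$.
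\end{thm}

Equation \eqref{count} is the necessary condition $r+r'=(v-1)/2$, and it can be written as $(\ell-2y)m=2\ell x+1$. For a given $\ell$, the theorem therefore applies to every $m\geq3$ whose inverse modulo $2\ell$ lies between $1$ and $\ell-2$. These $m$ fill half of the invertible classes modulo $2\ell$, and Problem \ref{prob} concerns the class of $1$. Cyclic solutions in which $(r,r')$ is not of the form $(\ell x,my)$ are discussed in Remark \ref{other}.

\section{Some preliminaries}

We write $[a,b]$ for the \emph{interval} of integers from $a$ to $b$, and $\Z_k^*$ for $\Z_k\setminus\{0\}$. A \emph{list} is a multiset. Condition \eqref{count} forces $\gcd(\ell,m)=1$, so we work in $G=\Z_\ell\times\Z_m\cong\Z_{\ell m}$. The \emph{differences} of a graph with vertices in $G$ are the elements $\pm(g-g')$, where $\{g,g'\}$ runs over its edges. An $\ell$-cycle is a \emph{transversal short cycle} if its vertices have distinct first coordinates. An $m$-cycle is a \emph{transversal long cycle} if its vertices have distinct second coordinates. As in \cite{BuDa,MeTr}, we start from the following criterion.

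\begin{thm}[\cite{BuRi}]\label{BR}
If the differences of $x$ transversal short cycles and $y$ transversal long cycles cover $G\setminus\{0\}$ exactly once, then HWP$(\ell m;[\ell^m],[m^\ell];\ell x,my)$ has a cyclic solution.
\end{thm}

Indeed, the translates of these cycles partition the edges of $K_{\ell m}$. Those of a short cycle form $\ell$ factors of type $[\ell^m]$, and those of a long cycle form $m$ factors of type $[m^\ell]$.

Let $k=2h+1\geq3$. The \emph{length} $\len g$ of $g\in\Z_k^*$ is the integer in $[1,h]$ congruent to $\pm g$. For $0\leq\lambda\leq h$ put
\[
E_\lambda=\{\len{2i}: 1\leq i\leq\lambda\},
\]
so that $|E_\lambda|=\lambda$ and $E_h=[1,h]$. Paths and cycles will be directed. The \emph{step} of an arc $(g,g')$ is $g'-g$, and its \emph{length} is $\len{g'-g}$.

Suppose that the arcs of a Hamilton cycle on $\Z_\ell$ have steps $a_1,\dots,a_\ell$, and give them \emph{labels} $b_1,\dots,b_\ell\in\Z_m$ with sum zero. The partial sums of the $(a_i,b_i)$ then form a transversal short cycle with differences $\pm(a_i,b_i)$, which we call a \emph{lift}. In the same way, a Hamilton cycle on $\Z_m$ lifts to a transversal long cycle by means of labels in $\Z_\ell$ with sum zero.

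A path whose vertex set is an interval of $c$ integers is \emph{graceful} if the absolute differences of its adjacent vertices are $1,\dots,c-1$. We need the following result on $\alpha$-labelings, due to Abrham \cite{Ab}; see \cite[Lemma 4.1]{MeTr}.

\begin{lem}\label{alpha}
Let $t\geq1$.
\begin{enumerate}
\item If $0\leq i<t$ and $c\geq2t$, there is a path from $i$ to $c-t+i$ with vertex set $[0,t-1]\cup[c-t,c-1]$ whose absolute differences form the interval $[c-2t+1,c-1]$.
\item If $0\leq i\leq t$ and $i\neq t/2$, there is a graceful path on $[0,2t]$ from $i$ to $t-i$.
\end{enumerate}
\end{lem}

We use two more classical facts. First, the existence of ordinary and hooked Skolem sequences \cite{Sh} shows that, for each $w\geq1$, one of the sets $[1,3w]$ and $[1,3w+1]\setminus\{3w\}$ splits into $w$ triples $\{a,b,a+b\}$. We call them \emph{Skolem triples of order $w$}. Second, by K\"onig's theorem, a bipartite multigraph of maximum degree at most $p$ has a proper edge-colouring with $p$ colours.

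\section{The general construction}\label{general}

Throughout Sections \ref{general} and \ref{short} we assume \eqref{count} and $5\leq\ell<m$, and we write $\ell=2p+1$ and $m=2q+1$. Then $\ell x+my=2pq+p+q$, so $y\leq p$ and $p-x\equiv q-y\pmod2$. Let $\eps\in\{0,1\}$ be this common parity, and set
\[
d=p-y,\qquad \sigma=\min\{x,p-\eps\},\qquad u=(x-\sigma)/2.
\]
Note that $u$ is an integer and that
\begin{equation}\label{xd}
\ell x=(2d+1)q+d.
\end{equation}

For $a\in\Z_\ell^*$ and $b\in\Z_m^*$, the set $\cell ab=\{\pm(a,b),\pm(a,-b)\}$ is the \emph{cell} in \emph{row} $\len a$ and \emph{column} $\len b$. The $pq$ cells partition $\Z_\ell^*\times\Z_m^*$.

Two arcs with the same step and opposite nonzero labels cover a cell, and they contribute nothing to the sum of the labels. We shall therefore use Hamilton cycles in which most arcs come in such pairs. The other arcs will be labelled $0$ and will cover the differences with a zero coordinate. When $\eps=1$, one cell is shared between a short cycle and a long cycle.

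\begin{defn}\label{system}
Let $k=2h+1$ and $1\leq w\leq h$. A \emph{$w$-system} on $\Z_k$ is a family of $w$ Hamilton cycles on $\Z_k$, one of which is called \emph{leading}. Their arcs are partitioned into \emph{pairs}, \emph{null arcs} and, if $h-w$ is odd, one \emph{spare arc} in the leading cycle, so that:
\begin{enumerate}
\item a pair consists of two arcs of the same cycle with the same step;
\item the family has exactly one null arc of each length in $[1,h]$;
\item the leading cycle has at most one pair of each length, and every other cycle has exactly one pair of each length.
\end{enumerate}
The \emph{deficiency} of the system is the set $D$ of lengths for which the leading cycle has no pair. A length $\len g$ is \emph{mixed} if the leading cycle has a pair with step $g$ and a null arc with step $-g$.
\end{defn}

Fix a $y$-system $\LL$ on $\Z_m$ with deficiency $D$, and let $\Gamma$ be the list formed by $D$ and $d$ copies of $[1,q]$. Then
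\begin{equation}\label{mult}
\text{the multiplicity of $b$ in $\Gamma$ is }\ p-\#\{\text{pairs of length $b$ in $\LL$}\}.
\end{equation}
If $\eps=1$, we denote by $\beta$ the step of the spare arc of $\LL$.

\begin{lem}\label{long}
Let $S$ be a set of cells whose list of columns is $\Gamma$. If $\eps=1$, let $\alpha\in\Z_\ell^*$ and assume that $\cell\alpha\beta\in S$ and $\cell{\alpha/2}{b_1}\notin S$ for some mixed length $b_1$ of $\LL$. Then there are $y$ transversal long cycles whose differences consist of $\{0\}\times\Z_m^*$, the cells outside $S$ and, if $\eps=1$, the elements $\pm(-\alpha,\beta)$.
\end{lem}
\begin{proof}
By \eqref{mult}, we can match the cells of column $b$ outside $S$ with the pairs of length $b$. Label the pair matched with $\cell ab$ by $a$ and $-a$, and label the null arcs by $0$. If $\eps=0$, the lifts are as required.

If $\eps=1$, choose the matching so that $\cell{\alpha/2}{b_1}$ goes to the leading cycle. The pair and the null arc of length $b_1$ in this cycle have steps $g,g,-g$. Relabel them by $\alpha/2,0,\alpha/2$. They still cover $\cell{\alpha/2}{b_1}$ and $\pm(0,b_1)$, but their labels now have sum $\alpha$. Give the spare arc the label $-\alpha$ and lift.
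\end{proof}

Now let $\cS$ be a $\sigma$-system on $\Z_\ell$. If $\eps=1$, let $\alpha$ be the step of its spare arc. The pairs of $\cS$ and its spare arc, if any, will be called \emph{items}. There are $(\ell\sigma-p+\eps)/2$ items. Since $\LL$ has $(my-q-\eps)/2$ pairs, \eqref{mult} gives
\begin{equation}\label{size}
|\Gamma|=(\ell x-p+\eps)/2=\ell u+\#\{\text{items}\}.
\end{equation}

A list of integers is \emph{balanced} if its entries can be given signs so that their sum is $0$ modulo $m$. A \emph{block} is a set of $\ell$ cells that has at least two cells in each row and whose list of columns is balanced.

\begin{prop}\label{assemble}
Let $S$ be a set of cells whose list of columns is $\Gamma$. Suppose that $S$ is partitioned into $u$ blocks and one cell for each item of $\cS$, an item of length $a$ receiving a cell in row $a$. If $\eps=1$, suppose also that
\begin{enumerate}
\item[\rm(C1)] the spare arc of $\cS$ receives $\cell\alpha\beta$;
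\item[\rm(C2)] for some mixed length $a_1$ of $\cS$, the pair of length $a_1$ in the leading cycle receives $\cell{a_1}{\beta/2}$;
\item[\rm(C3)] $\cell{\alpha/2}{b_1}\notin S$ for some mixed length $b_1$ of $\LL$.
\end{enumerate}
Then the cycles required by Theorem \ref{BR} exist.
\end{prop}
\begin{proof}
Take the long cycles from Lemma \ref{long}. In $\cS$, label the null arcs by $0$, and label the pair that receives $\cell ab$ by $b$ and $-b$. If $\eps=1$, label the spare arc by $\beta$, and relabel the pair and the null arc of length $a_1$ in the leading cycle, whose steps are $g,g,-g$, by $-\beta/2,0,-\beta/2$. The $\sigma$ lifts cover $\Z_\ell^*\times\{0\}$, the cells of the pairs and, if $\eps=1$, the elements $\pm(\alpha,\beta)$.

A block has three cells in one row $a$ and two in every other row. By Lemma \ref{terrace} below, its list of rows is the list of arc lengths of a Hamilton cycle on $\Z_\ell$. Let $a_1,\dots,a_\ell$ be the steps of this cycle. As the list of columns is balanced, the cells can be written as $\cell{a_i}{b_i}$ with $\sum b_i=0$. The lifts with labels $(b_i)$ and $(-b_i)$ together cover the block. In all we have $\sigma+2u=x$ short cycles, and each nonzero difference is covered once.
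\end{proof}

The use of two opposite lifts is akin to the projections of Alspach, Schellenberg, Stinson and Wagner \cite{ASSW}. We build the systems in Section \ref{systems} and the set $S$ in Section \ref{short}.

\section{Systems of Hamilton cycles}\label{systems}

In this section $k=2h+1\geq3$ is arbitrary. The non-leading cycles will be obtained by closing up paths of the kind known as \emph{narcissistic terraces} (see \cite{AnPr,MaOl}). We need to prescribe the length of the closing arc. In the proof, the device of placing an $\alpha$-labeling around a graceful path is a standard one; see for instance \cite{HOS}.

\begin{lem}\label{terrace}
For each $a\in[1,h]$ there is a Hamilton cycle $T_a$ on $\Z_k$ made of one arc of length $a$ and, for each length in $[1,h]$, two further arcs of that length with equal steps.
\end{lem}
\begin{proof}
Call $(0=u_0,u_1,\dots,u_h)$ a \emph{half-terrace} if both $\len{u_i}$ and $\len{u_i-u_{i-1}}$ run over $[1,h]$ as $i$ runs over $[1,h]$. In that case
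\[
(-u_h,\dots,-u_1,0,u_1,\dots,u_h)
\]
is a cycle $T_a$ with $a=\len{2u_h}$. Multiplication by a unit preserves half-terraces, and two elements of $\Z_k$ with the same order differ by a unit factor. So it is enough to find, for each divisor $f<k$ of $k$, a half-terrace ending at $\pm f$.

Put $v_i=(-1)^i(2i+1)$, so that $v_i-v_{i-1}=\pm4i$ and $v_h=0$ in $\Z_k$. Then $(v_h,\dots,v_0)$ is a half-terrace ending at $1$. More generally, let $(g_0,\dots,g_{c-1})$ be a graceful path on $[0,c-1]$ with $g_0=h-c$, and put $v_i'=(-1)^c(2c-1-4g_i)$. The absolute values of the $v'_i$ are $1,3,\dots,2c-1$. Their consecutive differences are, up to sign and order, $4,8,\dots,4(c-1)$. Also $v_0'-v_c=(-1)^c(4c-2k)$. Hence $(v_h,\dots,v_c,v'_0,\dots,v'_{c-1})$ is a half-terrace. For $f>1$ we therefore need a graceful path with
\begin{equation}\label{ends}
g_0=h-c\qquad\text{and}\qquad 2c-1-4g_{c-1}=\pm f.
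\end{equation}

Write $f=4j\pm1$ with $j\geq1$, and suppose first that $k\geq6j+f+6$. Let $c=h-j$, let $c'$ be whichever of $(f+1)/2$ and $(f+3)/2$ has the parity of $c$, and let $t=(c-c')/2$. Our assumption gives $t\geq j+1$. Consider the graceful path on $[0,c'-1]$ given by
\[
R=\begin{cases}
(0,c'-1,1,c'-2,\dots)&\text{if }c'=(f+1)/2,\\
(c'-1,0,c'-2,1,\dots)&\text{if }c'=(f+3)/2.
\end{cases}
\]
In both cases it ends at $\lfloor(f+1)/4\rfloor=j$. Take the path of Lemma \ref{alpha}(1) from $j$ to $c-t+j$, and continue it with the reverse of $R+t$. The joining edge has difference $c-2t=c'$, so the result is graceful. It ends at $t$ in the first case and at $t+c'-1$ in the second. Thus $2c-1-4g_{c-1}$ equals $2c'-1=f$ or $3-2c'=-f$, and \eqref{ends} holds.

The inequality $k\geq6j+f+6$ holds when $k\geq5f$, and also when $k=3f$ and $f\notin\{3,5,7,11\}$. In these four cases the following paths satisfy \eqref{ends}:
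\begin{align*}
k=9&:\ (1,0,2), & k=21&:\ (4,0,5,2,3,1),\\
k=15&:\ (1,3,2,5,0,4), & k=33&:\ (5,7,4,3,9,2,6,1,10,0,8).\qedhere
\end{align*}
\end{proof}

We turn to the leading cycles. For $0\leq\lambda<h$ put $t=h-\lambda$, and let $Z_\lambda$ be the path in $\Z_k$ with successive vertices $(-1)^{t-i}i-t$, for $i=-t,\dots,t$. It goes from $-2t=2\lambda+1$ to $0$, and it misses exactly the vertices in $[1,2\lambda]$. Its arcs form $t$ pairs, with steps
\begin{equation}\label{zsteps}
(-1)^{t-i}(2i-1),\qquad 1\leq i\leq t.
\end{equation}
Since $\len{2i-1}=\len{2(h+1-i)}$, there is one pair for each length outside $E_\lambda$. If $P$ is a path from $0$ to $2\lambda+1$ with vertex set $[0,2\lambda+1]$, then $P\cup Z_\lambda$ is a Hamilton cycle.

\begin{lem}\label{W}
Let $2\leq\lambda\leq(h+1)/2$. There are an even $\kappa\in[2,2\lambda-2]$ and a Hamilton cycle $W_\lambda$ on $\Z_k$ made of one pair of each length outside $E_\lambda\setminus\{\kappa\}$ and $2\lambda-1$ unpaired arcs of distinct lengths. If $\lambda=2s$, we may also require that
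\begin{enumerate}
\item the unpaired arcs have lengths $1,\dots,2\lambda-2$ and $\len{2\lambda}$;
\item the pair and the unpaired arc of length $\kappa$ have opposite steps;
\item $\kappa$ is the even member of $\{s+1,3s\}$; when $s=2$ we may choose $\kappa=4$ instead.
\end{enumerate}
\end{lem}
\begin{proof}
Let $\lambda=2s+1$. By Lemma \ref{alpha}(1) there is a graceful path $Q$ on $[1,2\lambda]$ with ends $s+1$ and $3s+2$, whose sum is $2\lambda+1$. Start $Q$ at its even end $\kappa$, and put $P=(0,Q,2\lambda+1)$. The first and last steps of $P$ both equal $\kappa$.

Let $\lambda=2s$. By Lemma \ref{alpha}(2) there is a graceful path on $[2,2\lambda]$ with ends $s+1$ and $s+2$. Its image under $g\mapsto4s+2-g$ has ends $3s+1$ and $3s$. So there is a graceful path $Q$ on $[2,2\lambda]$ from $\kappa$ to $\kappa+1$, where $\kappa$ is the even member of $\{s+1,3s\}$. For $s=2$ and $\kappa=4$ use $Q=(4,8,2,7,6,3,5)$. Put $P=(0,Q,1,2\lambda+1)$. The three arcs of $P$ outside $Q$ have steps $\kappa,-\kappa,2\lambda$.

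In both cases $\kappa\leq2\lambda-2$, and we set $W_\lambda=P\cup Z_\lambda$. Two of the three arcs of length $\kappa$ in $P$ have the same step, and we pair them. The remaining arcs of $P$ have lengths $1,\dots,2\lambda-2$ and one length which is at least $2\lambda-1$.
\end{proof}

\begin{prop}\label{sys}
Let $1\leq w\leq h$ and $z=h-w$. In each of the following cases there is a $w$-system on $\Z_k$ with the stated properties. Here $D$ is its deficiency and $c_0$ is the length of its spare arc.
\begin{enumerate}
\item[\rm(a)] If $z$ is even, then $D$ is $E_{z/2+1}$ with one element removed.
\item[\rm(b)] If $z=2\mu-1\geq3$ and $w\geq2$, put $\iota=\lfloor\mu/2\rfloor+1$. Then $c_0=\len{4\iota}\notin E_\mu$ and $D=\{c_0\}\cup(E_\mu\setminus\{\kappa\})$, where $\kappa\in E_\mu\setminus\{2\iota\}$ is a mixed length. In particular, $c_0$ and $\len{c_0/2}=2\iota$ are distinct elements of $D$.
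\item[\rm(c)] If $w=1$ and $h$ is even, then $D=E_{h/2}$ and $c_0=h/2+1$. The length $h-1$ is mixed, and so is $h-5$ if $h\geq6$.
\item[\rm(d)] If $z=1$ and $h\geq3$, then $c_0=\len4$, $D=\{c_0\}$, and a prescribed length $c_1\in\{1,2\}$ is mixed.
\end{enumerate}
\end{prop}
\begin{proof}
It suffices to give a leading cycle with $z+1$ null arcs of distinct lengths. The system is then completed by the cycles $T_a$, where $a$ runs over the other $w-1$ lengths.

(a) If $z=0$, use $T_1$. Otherwise use $W_{z/2+1}$, with all unpaired arcs null.

(b) Here $h\geq2\mu+1$. If $\mu$ is odd, use $W_{\mu+1}$, for which $s=\iota\geq2$. Let its unpaired arc of length $\len{2\mu+2}=\len{4\iota}$ be spare, and let the other $2\mu$ unpaired arcs be null. Then $\kappa\in\{s+1,3s\}$ differs from $2\iota=2s$.

If $\mu$ is even, use $W_\mu$, for which $s=\iota-1$, choosing $\kappa=4$ when $s=2$. Then $\kappa\neq2s+2=2\iota$. Since $k\geq4\mu+3$, the length $c_0=\len{2\mu+4}$ is either $2\mu+4$ or an odd number not less than $2\mu-1$. So $W_\mu$ has a pair of length $c_0$ and no unpaired arc of that length. Break this pair into a null arc and the spare arc, and let the $2\mu-1$ unpaired arcs be null. For either parity of $\mu$, the length $\kappa$ is mixed by Lemma \ref{W}(2).

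(c) Let $h=2\lambda$ and use $P\cup Z_\lambda$, where
\[
P=(0,2\lambda,1,2\lambda-1,\dots,\lambda+1,\lambda,2\lambda+1).
\]
The last arc of $P$, with step $\lambda+1$, is spare. The others, with steps $h,-(h-1),\dots,2,-1$, are null. By \eqref{zsteps}, the pairs have steps $h-1,-(h-3),h-5,\dots$.

(d) Use $W_2$, for which $P=(0,2,4,3,1,5)$ has steps $2,2,-1,-2,4$. Let the arcs with steps $-1$ and $-2$ be null, and let the last arc be spare. Then $2$ is mixed. If $h$ is odd, then $1$ is also mixed, by \eqref{zsteps}. If $h$ is even and $c_1=1$, close $Z_0$ with the null arc $(0,1)$ instead, and break the pair of length $4$ into a null arc and the spare arc. Now $1$ is mixed, because the pair of length $1$ has step $-1$.
\end{proof}

\begin{ex}\label{ex1}
The smallest case of Problem \ref{prob} not covered by \cite{BuDa,BuRi,MeTr} is $(\ell,m)=(7,15)$. Here $(x,y)=(1,3)$ and $\eps=d=u=0$. The cycle $(0,2,4,3,1,5,6)$ is a $1$-system on $\Z_7$, with pairs of lengths $1$ and $2$. A $3$-system on $\Z_{15}$ with $D=\{4,6\}$ is
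\begin{align*}
W_3&=(0,2,4,3,6,1,5,7,14,9,12,11,10,13,8),\\
T_6&=(12,1,9,4,5,8,2,0,13,7,10,11,6,14,3),\\
T_7&=(0,1,14,2,13,3,12,4,11,5,10,6,9,7,8).
\end{align*}
\end{ex}

\section{Transversal short cycles}\label{short}

We return to the notation of Section \ref{general}. We have $q-y\geq2$, since $q-y=1$ would give $d=0$ and $q=p+1$, contradicting \eqref{xd}. So we can choose the $y$-system $\LL$ from Proposition \ref{sys}, using
\[
\text{(a) if }\eps=0,\qquad\text{(b) if $\eps=1$ and $y\geq2$},\qquad\text{(c) if $\eps=1$ and $y=1$}.
\]
Until Section \ref{five} we assume that $p\geq3$ or $\eps=0$. Let $\Gamma'=\Gamma$ if $\eps=0$. If $\eps=1$, let $\Gamma'$ be obtained from $\Gamma$ by removing one entry $\len\beta$ and one entry $\len{\beta/2}$. These entries are available by Proposition \ref{sys}(b) when $y\geq2$, and because $d\geq2$ when $y=1$.

\subsection{Choosing the columns of the blocks}

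We form balanced lists from Skolem triples and couples of consecutive integers, a familiar method for cycle systems (compare \cite{BGL} and \cite[Section 5]{MeTr}). Let $\delta\in\{0,1\}$ satisfy $\delta\equiv p-1\pmod2$.

\begin{lem}\label{skolem}
Let $X$ be obtained by deleting $e$ elements from the multiset union of $\nu$ intervals, the first of which is $[1,N]$. Suppose that $u\geq1$ and
\[
N\geq3(u+e)+\delta+1,\qquad |X|\geq\ell u+\nu+2e+\delta.
\]
Then $X$ contains $u$ disjoint lists of size $\ell$, each with a signed sum equal to $0$.
\end{lem}
\begin{proof}
For $0\leq f\leq e$ consider the part $I_f=[\delta+1,\delta+3(u+f)+1]$ of the first interval. Take the least $f$ such that $I_f$ contains at most $f$ deleted elements. By minimality, it contains exactly $f$. Add $\delta$ to each element of the Skolem triples of order $u+f$. The resulting triples lie in $I_f$, and each has a signed sum equal to $\delta$. Select $u$ of them that contain no deleted element.

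The unselected part of $X$ has $2f+1$ elements in $I_f$. Outside $I_f$ it is a union of at most $\delta+\nu+e-f$ intervals. Hence it is a union of at most $\nu+2e+\delta+1$ intervals, and it has at least $2(p-1)u+\nu+2e+\delta$ elements. Split each interval into couples of consecutive integers, losing at most one element. At least $2(p-1)u-1$ elements are used, so we get at least $(p-1)u$ couples. Attach $p-1$ couples to each selected triple. Each couple can be signed so as to contribute $1$ or $-1$, so $p-1$ of them can contribute $-\delta$.
\end{proof}

\begin{lem}\label{balanced}
The list $\Gamma'$ contains $u$ disjoint balanced lists of size $\ell$.
\end{lem}
\begin{proof}
We may assume $u\geq1$. Then $\sigma=p-\eps\geq2$ and there are $p\sigma$ items. By \eqref{size},
\[
|\Gamma'|=\ell u+\rho,\qquad\text{where }\ \rho=\begin{cases}p^2&\text{if }\eps=0,\\ p^2-p-2&\text{if }\eps=1.\end{cases}
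\]
We write $\Gamma'$ as the image of a list $X$ of integers under $i\mapsto\len{2i}$. This map sends a list with a zero signed sum to a balanced list. By Lemma \ref{skolem}, it is enough to arrange that
\begin{equation}\label{need}
N\geq3(u+e)+\delta+1\qquad\text{and}\qquad\nu+2e+\delta\leq\rho.
\end{equation}

\emph{1st case: $d\geq1$.} Represent the $d$ copies of $[1,q]$ by $\lfloor d/2\rfloor$ copies of $[1,2q]$, followed by one copy of $[1,q]$ if $d$ is odd. This uses at most $\lfloor p/2\rfloor$ intervals. If $d=1$, then $3q+1=\ell x\geq5(2u+2)$ by \eqref{xd}, so $N=q\geq3u+3$. If $d\geq2$, then $N=2q\geq2x+2=4u+2\sigma+2$, where $q\geq x+1$ follows from $\ell(m-2x)=2my+1>\ell$.
\begin{itemize}
\item If $\eps=0$, then $D$ needs at most two more intervals. So \eqref{need} holds with $\nu\leq\lfloor p/2\rfloor+2$ and $e=0$.
\item If $\eps=1$ and $y\geq2$, the rest of $\Gamma'$ is $E_\mu\setminus\{\kappa,2\iota\}$. So \eqref{need} holds with $\nu\leq\lfloor p/2\rfloor+3$ and $e=0$.
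\item If $\eps=y=1$ and $p\geq4$, represent $D$ by $[1,q/2]$, and delete two elements to pass from $\Gamma$ to $\Gamma'$. Then \eqref{need} holds with $\nu\leq\lfloor p/2\rfloor+1$, $e=2$ and $N\geq4u+8$.
\item If $\eps=y=1$ and $p=3$, then $\Gamma$ is represented by $[1,2q]$ and $[1,q/2]$. Both $\len\beta=q/2+1$ and $\len{\beta/2}$ exceed $q/4$. To remove such a length $b$, take $b/2$ out of the second interval if $b$ is even, and take $(m+b)/2>9q/8$ out of the first if $b$ is odd. At most four intervals remain. By \eqref{xd} we have $3u+1=(15q-22)/14<9q/8$, so the first of them contains $[1,3u+1]$. Thus \eqref{need} holds with $\nu\leq4$ and $e=\delta=0$.
\end{itemize}

\emph{2nd case: $d=0$.} Here $y=p\geq2$. By Proposition \ref{sys}(a),(b), we can take $X$ to be the interval $[1,\ell u+\rho+e]$ with $e=1+\eps$ elements deleted. Then \eqref{need} holds unless $\eps=1$ and $p=3$.

In that case $X=[1,\mu]\setminus\{\kappa/2,\iota\}$, with $\mu=7u+6$ and $\iota=\lfloor7u/2\rfloor+4$. If $u\geq2$, regard $X$ as $[1,\iota-1]\cup[\iota+1,\mu]$ with one element deleted. Then $\nu=2$, $e=1$ and $N=\iota-1\geq3u+4$, so \eqref{need} holds. If $u=1$, the leading cycle of $\LL$ is $W_{14}$, so $\kappa=8$ and $X=[1,13]\setminus\{4,7\}$. Here we use $1+2-3+8-9-10+11=0$.
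\end{proof}

\subsection{Choosing the rows}

\begin{prop}\label{rows}
If $p\geq3$ or $\eps=0$, there are a $\sigma$-system $\cS$ on $\Z_\ell$ and a set $S$ of cells satisfying the hypotheses of Proposition \ref{assemble}.
\end{prop}
\begin{proof}
First let $\eps=\sigma=1$. Then $x=1$, $u=0$ and $p$ is even. Also $d=0$ by \eqref{xd}, since $3q+1>\ell$. Take $\cS$ from Proposition \ref{sys}(c). By \eqref{size}, we can give the items distinct columns from $\Gamma=D$, and we do this so that (C1) and (C2) hold. The resulting cells are distinct. Condition (C3) holds because a mixed length of $\LL$ is not in $D$.

In the other cases we take $\cS$ from Proposition \ref{sys}, using
\[
\text{(a) if }\eps=0,\quad\text{(b) if $\eps=1$ and $2\leq\sigma\leq p-3$},\quad\text{(d) if $\eps=1$ and $\sigma=p-1$}.
\]
The items of the leading cycle then have distinct lengths. In (d) we postpone the choice of the mixed length. For either choice, the leading cycle has one item of each length, and its spare arc has length $\len4$.

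We build a bipartite multigraph $H$. On one side are the columns $1,\dots,q$. On the other side there is a vertex for each cycle of $\cS$, and there are three vertices for each list given by Lemma \ref{balanced}. Every entry $b$ of $\Gamma$ becomes an edge at column $b$. The $\ell$ edges of each balanced list are joined to its three vertices, which receive $p$, $p$ and $1$ of them. By \eqref{size}, the remaining edges can be matched with the items of $\cS$, and each is joined to the cycle containing its item. If $\eps=1$, we use the two entries of $\Gamma$ outside $\Gamma'$ as follows. The edge $e_0$ at column $\len\beta$ goes to the spare arc, and the edge $e_1$ at column $\len{\beta/2}$ goes to a pair of mixed length in the leading cycle. All degrees in $H$ are at most $p$; for the columns this follows from \eqref{mult}.

We claim that $H$ has a proper edge-colouring with colours $1,\dots,p$ such that
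\begin{enumerate}
\item[(i)] each edge at the leading cycle is coloured with the length of its item;
\item[(ii)] if $\eps=1$, the colour $\len{\alpha/2}$ is missing at some column that is a mixed length of $\LL$.
\end{enumerate}
In case (a), apply K\"onig's theorem and rename the colours.

In case (b), the leading cycle has no item of length $\len{\alpha/2}$, so its degree is less than $p$. By \eqref{mult}, the same is true of the degree of a mixed column. Join these two vertices by an auxiliary edge and apply K\"onig's theorem. Rename the colours so that (i) holds and the auxiliary edge has colour $\len{\alpha/2}$, and then remove that edge.

In case (d), add a new vertex with two auxiliary edges to mixed columns. If $y\geq2$, both edges go to the same mixed column, whose degree was $p-y$. If $y=1$, then $q$ is even and $q>p\geq3$, and $(p,q)=(3,4)$ contradicts \eqref{xd}. So $q\geq6$, and we use the columns $q-1$ and $q-5$, whose degrees were $p-1$. Apply K\"onig's theorem. One of the auxiliary edges has a colour $\theta$ different from that of $e_0$. Rename the colour of $e_0$ as $\len4$, and rename $\theta$ as $2=\len{\alpha/2}$. If $e_1$ had colour $\theta$, choose $\cS$ with $2$ mixed. Otherwise rename the colour of $e_1$ as $1$, and choose $\cS$ with $1$ mixed. Name the remaining colours arbitrarily, match the other edges at the leading cycle with its items according to their colours, and remove the auxiliary edges. This proves the claim.

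Replace each edge of colour $a$ at column $b$ by the cell $\cell ab$. Since the colouring is proper, these cells are distinct, and they form a set $S$ whose list of columns is $\Gamma$. Each balanced list sees every colour at least twice, so it yields a block. Each non-leading cycle sees every colour once, so its cells can be given to its pairs according to their rows. Finally, (i) and (ii) give the conditions on the leading cycle and, when $\eps=1$, conditions (C1)--(C3).
\end{proof}

\subsection{The remaining pentagons}\label{five}

\begin{lem}\label{pent}
The cycles required by Theorem \ref{BR} exist when $\ell=5$ and $\eps=y=1$.
\end{lem}
\begin{proof}
Here $q$ is even and $5x=3q+1$, so $q=10j+8$ and $x=6j+5$ for some $j\geq0$. Let $S$ consist of the $10j+8$ cells of row $1$ and the $5j+4$ cells of row $2$ in even columns. Lemma \ref{long} applies with $\alpha=-1$ and $b_1=q-1$, because $\len{\alpha/2}=2$. It remains to cover $\Z_5^*\times\{0\}$ and the cells of $S$, apart from $\pm(1,\beta)$, with short cycles.

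The lengths $\len\beta=5j+5$ and $\len{\beta/2}$ are distinct, since $3\beta\neq0$. In row $1$, choose $2j+1$ disjoint triples of columns $\{b,b',b+b'\}$ that avoid both. For $j\geq1$ they can be found among the Skolem triples of order $2j+3$, as $6j+10\leq q$. For $j=0$ the two lengths are $5$ and $6$, and we take $\{1,2,3\}$. In row $2$, choose the $j$ Skolem triples of order $j$ multiplied by $2$.

Set aside the cells $\cell1\beta$ and $\cell1{\beta/2}$. To each triple in row $a$, attach two unused cells $\cell ag$ and $\cell a{g'}$ of $S$. The five cells so obtained are covered by the two transversal short cycles with successive steps
\begin{gather*}
(a,b),\ (a,b'),\ (a,-b-b'),\ (a,g),\ (a,-g),\\
(a,-b),\ (a,-b'),\ (a,b+b'),\ (a,g'),\ (a,-g').
\end{gather*}
Besides the two cells set aside, there remain one cell $\cell1f$ in row $1$ and four cells $\cell2{f_1},\dots,\cell2{f_4}$ in row $2$. We finish with the three transversal short cycles with successive steps
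\begin{gather*}
(3,f_1),\ (-1,\beta),\ (-1,-\beta/2),\ (3,-f_1),\ (1,-\beta/2),\\
(3,f_2),\ (-1,f),\ (-1,-f),\ (3,-f_2),\ (1,0),\\
(2,f_3),\ (2,-f_3),\ (2,f_4),\ (2,-f_4),\ (2,0).
\end{gather*}
The number of short cycles is $2(3j+1)+3=x$.
\end{proof}

\section{The main result}

\noindent{\bf Theorem \ref{mainth}.}
{\it If $\ell,m\geq3$ are odd and $x,y$ are positive integers with $\ell x+my=(\ell m-1)/2$, then HWP$(\ell m;[\ell^m],[m^\ell];\ell x,my)$ has a cyclic solution.}

\begin{proof}
The statement is symmetric in $(\ell,x)$ and $(m,y)$, and $\gcd(\ell,m)=1$, so we may assume that $\ell<m$. We have $y\leq(\ell-1)/2$. If $(\ell,y)$ is $(3,1)$ or $(5,2)$, then $m=2\ell x+1$. These are the cases $\ell=3$ and $\ell=5$ of Problem \ref{prob}, solved in \cite{BuRi} and \cite{BuDa}. If $(\ell,y)=(5,1)$ and $\eps=1$, apply Lemma \ref{pent}. In every other case $\ell\geq5$, and either $p\geq3$ or $\eps=0$. Then Propositions \ref{rows} and \ref{assemble} provide the cycles required by Theorem \ref{BR}.

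Problem \ref{prob} is the case $m=2\ell n+1$, $x=n$ and $y=(\ell-1)/2$.
\end{proof}

\begin{ex}
We continue Example \ref{ex1}, where $\Gamma=\{4,6\}$, and take $S=\{\cell24,\cell16\}$. Writing $b_a$ for $(a,b)\in\Z_7\times\Z_{15}$, one choice of lifts is
\begin{align*}
A&=(0_0,4_2,0_4,0_3,0_1,0_5,6_6),\\
B_1&=(0_0,2_2,4_0,3_0,6_0,1_0,5_0,7_0,14_2,9_0,12_2,11_0,10_2,13_0,8_2),\\
B_2&=(12_0,1_1,9_0,4_1,5_0,8_1,2_3,0_4,13_3,7_1,10_0,11_1,6_0,14_1,3_0),\\
B_3&=(0_0,1_3,14_0,2_3,13_0,3_3,12_0,4_3,11_0,5_3,10_0,6_3,9_0,7_3,8_0).
\end{align*}
These four cycles generate a cyclic solution to HWP$(105;[7^{15}],[15^7];7,45)$.
\end{ex}

\begin{rem}\label{other}
Theorem \ref{mainth} covers every set of parameters for which a solution could be generated by transversal cycles as in Theorem \ref{BR}. In \cite[Theorem 2.1]{MeTr} the conditions $\ell\mid r$ and $m\mid r'$ are stated to be necessary for all cyclic solutions. This needs a qualification, as the following construction shows.

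Let $\ell=2p+1$ and $m=2q+1$ be primes with $\ell<m$. For each $a\in[1,p]$, lift the cycle $T_a$ on $\Z_m$ so that it covers row $a$ and $\pm(0,a)$. The remaining differences are $\pm(a,0)$ for $a\in[1,p]$ and $\pm(0,b)$ for $b\in[p+1,q]$. Each of them defines a $2$-factor fixed by all translations, of type $[\ell^m]$ or $[m^\ell]$ respectively. We obtain a cyclic solution with $(r,r')=(p,\,mp+q-p)$. We do not determine here which further pairs $(r,r')$ admit a cyclic solution.
\end{rem}

\end{document}
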